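\documentclass[a4paper,12pt]{amsart}
\usepackage[left=3cm,right=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand\matR{\mathbb{R}}
\newcommand\matQ{\mathbb{Q}}
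\newcommand\matZ{\mathbb{Z}}
\newcommand\matC{\mathbb{C}}
\newcommand\matP{\mathbb{P}}
\newcommand\cO{\mathcal{O}}

\title[The entropy function on surfaces]{Algebraicity of the entropy function of autoequivalences of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mattei showed that a $(-2)$-curve on a surface gives rise to an autoequivalence whose categorical entropy $h_0$ is not detected by cohomology. We study the whole entropy function $h_t$ of an arbitrary autoequivalence of a surface $S$ with $K_S\not\equiv0$ whose $(-2)$-curves span a negative semidefinite lattice. This includes all surfaces of positive Kodaira dimension. We reduce $h_t$ to a term carried by the $(-2)$-curves, and prove that the points $(e^t,e^{h_t})$ lie on one algebraic curve over $\matQ$, apart from at most two half-lines on which $h_t$ is linear. Moreover $e^{h_0}$ is the spectral radius of an automorphism of a lattice of rank $24r$, where $r$ is the Picard number. This gives an entropy gap of the optimal order $1/r$. The lattice statement fails, in every rank, without semidefiniteness.
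\end{abstract}

\maketitle

\section{Introduction}

The \emph{categorical entropy} of Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} attaches to an autoequivalence $\varphi$ a function $h_t(\varphi)$ of a real variable $t$. Write $\varphi^H$ for the action on cohomology and $\rho$ for the spectral radius. The value at $t=0$ was the subject of the following prediction.

\begin{conjecture}[Kikuta--Takahashi \cite{KT}]\label{KTconj}
Every autoequivalence $\varphi$ of the derived category of a smooth complex projective variety satisfies $h_0(\varphi)=\log\rho(\varphi^H)$.
\end{conjecture}

It holds for abelian varieties, and more generally when the Albanese morphism is finite \cite{Yoshioka,Fan26,Yos26}. It fails for some Calabi--Yau manifolds \cite{Fan}, for K3 surfaces \cite{Ouchi} and for Enriques surfaces \cite{Yos25}. Mattei \cite[Theorem 1.2]{Mat} proved that it fails on any surface with a $(-2)$-curve $C$: if $l=L\cdot C<0$, then $\varphi=T_{\cO_C}\circ(-\otimes L)$ satisfies $h_0(\varphi)>0=\log\rho(\varphi^H)$. His proof gives $h_0(\varphi)\ge\log(1-l)$.

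This leaves open what the entropy is. In \cite[\S4]{DHKK} it is asked when $e^{h_0}$ is an algebraic integer, and when the curve $(e^t,e^{h_t})$ is algebraic. For spherical twists, the closest results we know are computations for particular functors \cite{Fan,Ouchi,BK} and for braid groups of rank two \cite{BDL,Heng}. We treat all the autoequivalences of a large class of surfaces.

Call \emph{semidefinite configuration} a finite union of $(-2)$-curves with negative semidefinite intersection matrix. Let $\tau^\pm=\lim_{t\to\pm\infty}h_t(\varphi)/t$ be the shifting numbers \cite{FF}, and put
$$I(\varphi)=\{t\in\matR \mid h_t(\varphi)>\max(\tau^-t,\tau^+t)\}.$$
This is an open interval, empty exactly when $h_0(\varphi)=0$. Outside it, $h_t(\varphi)=\max(\tau^-t,\tau^+t)$. Here is the main result.

\begin{theorem}\label{main}
Let $S$ be a smooth complex projective surface of Picard number $r$ and $\varphi\in\Aut(\D^b(S))$. Assume one of the following.
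\begin{itemize}
\item[(i)] $K_S\not\equiv0$, the $(-2)$-curves of $S$ span a negative semidefinite lattice, and $\varphi$ is arbitrary. Let $Z$ be the union of these curves.
\item[(ii)] $Z\subset S$ is a semidefinite configuration, and $\varphi$ lies in the group generated by the shift, $\Pic(S)$, the automorphisms preserving $Z$ and the twists $T_{\cO_C(a)}$ with $C\subset Z$.
\item[(iii)] $S$ has a relatively minimal elliptic fibration, and $\varphi^{\pm1}$ preserve the objects supported on finitely many fibres. Let $Z$ be the union of the reducible fibres.
\end{itemize}
Then:
\begin{enumerate}
\item there is a polynomial $P\in\matZ[q^{\pm1}][x]$, monic in $x$, such that
$$P\big(e^t,e^{h_t(\varphi)}\big)=0\qquad\text{for all }t\in I(\varphi);$$
in particular $h_t(\varphi)$ is real analytic outside a finite subset of $\matR$;
\item there is $M\in\GL_{24r}(\matZ)$ with $h_0(\varphi)=\log\rho(M)\ge\log\rho(M^{-1})$.
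\end{enumerate}
\end{theorem}

The condition on the lattice in (i) is automatic unless $S$ is birational to $\matP^2$, a K3 surface or an Enriques surface. Indeed, any other surface is irregular or has positive Kodaira dimension. Its $(-2)$-curves are then orthogonal to a non-zero nef class, pulled back from the Albanese variety or from the canonical class of the minimal model, and the Hodge index theorem applies. All types of singular elliptic fibres are allowed, and we do not need generators of $\Aut(\D^b(S))$.

The proof starts by locating the defect in Conjecture \ref{KTconj}. Let $\lambda(e^t)$ be the growth rate of the objects supported on $Z$, defined in \eqref{deflambda}.

\begin{theorem}\label{loc}
Under the assumptions of Theorem \ref{main}, there are an algebraic integer $1\le\rho_0\le\rho(\varphi^H)$ and $\tau_0\in\matQ$ such that
$$h_t(\varphi)=\max\big(\log\rho_0+\tau_0t,\ \log\lambda(e^t)\big)\qquad\text{for all }t\in\matR.$$
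In particular $h_0(\varphi)=\log\max(\rho(\varphi^H),\lambda(1))$.
\end{theorem}

Mattei's functor falls under (ii), and his inequality becomes a formula.

\begin{corollary}\label{exact}
Let $C$ be a $(-2)$-curve on any smooth projective surface, and $L$ a line bundle with $l=L\cdot C<0$. Then
$$h_t\big(T_{\cO_C}\circ(-\otimes L)\big)=\arccosh\big((1-l)\cosh\tfrac t2\big)-\tfrac t2 .$$
\end{corollary}

Part (2) of Theorem \ref{main} is an analogue of Fried's theorem on pseudo-Anosov dilatations \cite{Fried}. It yields an analogue of Penner's bounds \cite{Penner}.

\begin{corollary}\label{gapcor}
For fixed $r$, the numbers $h_0(\varphi)$, for all $(S,\varphi)$ as in Theorem \ref{main}, form a closed discrete subset of $\matR$. The non-zero ones are at least $\frac{\log 2}{96r}$, and the order $1/r$ cannot be improved.
\end{corollary}

Finally, semidefiniteness cannot be removed from (i).

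\begin{theorem}\label{nonunit}
There are a surface $S$ with $K_S\not\equiv0$ and $\varphi\in\Aut(\D^b(S))$ such that $\rho(\varphi^H)=1$ and $e^{h_0(\varphi)}$ is the largest root of $x^3-3x^2-9x+3$. This number is not the spectral radius of an element of $\GL_N(\matZ)$ for any $N$.
\end{theorem}

Two points are not settled here. We do not prove that the slopes $\tau^\pm$ are always rational, which is what is needed to extend (1) to all $t\in\matR$. Nor do we know whether $e^{h_0}$ is always algebraic when $K_S\not\equiv0$ and the lattice is indefinite.

Theorem \ref{loc} is proved in section \ref{secloc}. In section \ref{secrigid} we show that, for an almost rigid object supported on a fixed thickening of $Z$, dimensions of $\Hom$ spaces are asymptotically integer combinations of boundedly many numbers in each degree. In section \ref{secalg} we apply this to an approximate eigenvector of $\varphi$ and prove Theorem \ref{main}. Section \ref{secex} proves Theorem \ref{nonunit}.

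\subsection*{Notations}
Functors are derived. For $E\in\D^b(S)$ we abbreviate $E^i=\mathcal H^i(E)$. We write $\hom$ and $\ext^i$ for dimensions, and $\hom^*=\sum_i\ext^i$. The subcategory of objects supported on $Z$ is $\D_Z$. We fix a very ample line bundle $\cO(1)$. \emph{Pure} means zero or pure of dimension one, and $\mult F=c_1(F)\cdot\cO(1)$. The symbol $\lesssim$ denotes an inequality up to a constant independent of the objects and indices that vary.

\section{Preliminaries}

\subsection{Categorical entropy}
Fix the split generator $G=\cO\oplus\cO(-1)\oplus\cO(-2)$. For $q=e^t$ put
$$\hom_q(A,B)=\sum_i\ext^i(A,B)q^{-i},\qquad |E|_q=\hom_q(G,E),\qquad |E|=|E|_1.$$
The complexity $\delta_t(G,E)$ is the infimum of $\sum e^{n_jt}$ over all ways of writing $E$ as a summand of an iterated extension of objects $G[n_j]$. By \cite[Theorem 2.6 and its proof]{DHKK}, which applies to smooth projective varieties over any field, $\delta_t(G,E)\lesssim|E|_q\lesssim\delta_t(G,E)$. Hence
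$$h_t(\varphi)=\lim\tfrac1n\log|\varphi^nG|_q,\qquad \hom^*(A,B)\lesssim|A||B|,$$
and $\hom_q(A,\varphi^nB)\lesssim|\varphi^nG|_q$ for fixed $A,B$. Also $h_0(\varphi^{-1})=h_0(\varphi)$, since $|\varphi^{-n}G|=\hom^*(\varphi^nG,G)$.

The function $h_t$ is convex by H\"older's inequality. We have $|h_t-h_0|\lesssim|t|$ because $\varphi^nG$ lives in degrees $O(n)$. For $s\ge1$ we have $h_{st}\le sh_t$, because $|E|_{q^s}\le|E|_q^s$. The stated properties of $I(\varphi)$ follow.

If $E$ is supported on a curve, its hypercohomology spectral sequence degenerates, so $|E|_q=\sum_lq^{-l}|E^l|_q$. Suppose all the $\varphi^kE$ are supported on curves. Then $(\varphi^kE)^l\ne0$ implies $q^{-l}\lesssim|\varphi^kG|_q$ for each $q$, and therefore
\begin{equation}\label{degrees}
(\tau^--o(1))k\le-l\le(\tau^++o(1))k\qquad(k\to+\infty).
\end{equation}

The first of the next two lemmas is proved in \cite{KST} for the numerical Grothendieck group. The second is a variant of a localisation inequality in \cite{BCJKL}.

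\begin{lemma}\label{yomdin}
We have $\log\rho(\varphi^H)\le h_0(\varphi)$.
\end{lemma}

\begin{proof}
Let $\mathcal P_n$ be the kernel of $\varphi^n$. Homological and numerical equivalence agree on the fourfold $S\times S$ \cite{Lie}. So the Mukai vector of $\mathcal P_n$ is controlled by Euler pairings with finitely many fixed objects, and its norm is $\lesssim\hom^*(G^\vee\boxtimes G,\mathcal P_n)=|\varphi^nG|$.
\end{proof}

\begin{lemma}\label{quot}
Let $\mathcal N=\varphi(\mathcal N)$ be a thick subcategory and $\theta>0$. Suppose that $\limsup|\varphi^nN|_q^{1/n}\le\theta$ for all $N\in\mathcal N$, and that $\limsup\delta_t(G,\varphi^nG)^{1/n}\le\theta$ in $\D^b(S)/\mathcal N$. Then $h_t(\varphi)\le\log\theta$.
\end{lemma}

\begin{proof}
Let $\theta'>\theta$. Up to $O(\theta'^n)$, the sequence $|\varphi^nE|_q$ depends only on the image of $E$ in the quotient, where it is additive on sums and subadditive on triangles. Choose $p$ with $\delta_t(G,\varphi^pG)<\theta'^p$ in the quotient. Then $|\varphi^{n+p}G|_q\le\theta'^p|\varphi^nG|_q+O(\theta'^n)$, so $|\varphi^nG|_q=O(n\theta'^n)$.
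\end{proof}

\subsection{Spherical objects}
An object $X$ is \emph{spherical} if $X\otimes\omega_S\simeq X$ and $R\Hom(X,X)=\matC\oplus\matC[-2]$. Its twist is the autoequivalence $T_X(E)=\Cone(R\Hom(X,E)\otimes X\to E)$.

An object $A$ carries classes $e_A^i\in\Ext^2(A^i,A^{i-1})$. By \cite[\S3]{IU} there is a spectral sequence
\begin{equation}\label{ss}
E_2^{p,n}=\bigoplus_i\Ext^p(A^i,B^{i+n})\Longrightarrow\Ext^{p+n}(A,B)
\end{equation}
whose only non-zero differentials are $d_2^{0,n}(f_i)=((-1)^nf_{i-1}e_A^i-e_B^{i+n}f_i)$. For $A=B$, the map $d_2^{0,0}$ is the tangent map to the orbit of $e_A=(e_A^i)$ under $\prod\Aut(A^i)$. Thus
\begin{equation}\label{orbit}
\sum_i\ext^1(A^i,A^i)+\operatorname{codim}(\text{orbit of }e_A)\le\ext^1(A,A).
\end{equation}
We also need a form of Mukai's lemma \cite{Muk}.

\begin{lemma}\label{mukai}
Let $A\to E\to B\xrightarrow{\eta}A[1]$ be a triangle with $\Hom(A,B)=\Ext^2(B,A)=0$. Let $c$ be the codimension of the $\Aut(A)\times\Aut(B)$-orbit of $\eta$. Then
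$$\ext^1(A,A)+\ext^1(B,B)+c\le\ext^1(E,E).$$
\end{lemma}

\begin{proof}
Filter $R\Hom(E,E)$ with graded pieces $R\Hom(B,A)$, then $R\Hom(A,A)\oplus R\Hom(B,B)$, then $R\Hom(A,B)$. By the two vanishings, the only differential affecting the first two pieces in degree $1$ is the tangent map to the orbit.
\end{proof}

Let $F$ be a sheaf of dimension $\le1$ and $C$ an integral curve. We denote by $Q_C(F)$ the quotient of $F$ by the largest subsheaf whose support does not contain $C$. It is pure and supported on $C$, and Lemma \ref{mukai} gives
\begin{equation}\label{QC}
\ext^1(Q_C(F),Q_C(F))\le\ext^1(F,F).
\end{equation}
Let $W=\sum w_CC$ be an effective divisor and put $W_C=W-w_CC$. If $F$ is a pure $\cO_W$-module, multiplication by the equations of the $W_C$ gives inclusions with finite cokernels
\begin{equation}\label{sandwich}
\bigoplus_CQ_C(F)(-W_C)\subset F\subset\bigoplus_CQ_C(F).
\end{equation}

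The connected components of a semidefinite configuration $Z$ are of finite or affine ADE type. The \emph{fundamental cycle} $W=\sum w_CC$ of $Z$ is the sum of their highest roots, respectively primitive null roots. The Coxeter number of an ADE system is at most four times its rank, so
\begin{equation}\label{wbound}
\textstyle\sum_Cw_C\le4r .
\end{equation}
In particular, there are finitely many $(-2)$-curves in case (i). In type $A$, the next lemma is in \cite{IU}.

\begin{lemma}\label{thick}
A spherical object $X$ supported on a curve has pure cohomology sheaves. If it is supported on a semidefinite configuration with fundamental cycle $W$, they are $\cO_W$-modules.
\end{lemma}

\begin{proof}
By \eqref{orbit} and Lemma \ref{mukai}, the sheaf $X^i$ and its zero-dimensional torsion $T$ are rigid. As $\chi(T,T)=0$, we get $T=0$.

For the second claim we may assume $Z$ connected. In finite type, $Z$ contracts to a point of a projective surface, with scheme-theoretic fibre $W$ \cite{Artin}. The maximal ideal of that point acts on $X$ by non-invertible endomorphisms, hence by zero.

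In affine type, choose $k$ such that all $X^i$ are $\cO_{kW}$-modules. The line bundles of multidegree zero on $kW$ form a connected algebraic group. By rigidity the stabiliser of $X^i$ is an open subgroup, so $X^i(W)\simeq X^i$. The classes $e_X$ and $e_{X(W)}$ both have dense orbits by \eqref{orbit}. So we can choose isomorphisms $X^i(W)\to X^i$ that are killed by $d_2^{0,0}$, and they lift to an isomorphism $X(W)\to X$. The natural map $X\to X(W)\simeq X$ is not invertible, hence is zero.
\end{proof}

\section{Localisation of the categorical entropy}\label{secloc}

In this section we prove Theorem \ref{loc}. The object $X=\bigoplus_{C\subset Z}(\cO_C\oplus\cO_C(-1))$ generates $\D_Z$. We set
\begin{equation}\label{deflambda}
\lambda(q)=\limsup_{n\to\infty}|\varphi^nX|_q^{1/n}\le e^{h_t(\varphi)}.
\end{equation}

Put $U=S\setminus Z$. Say that $\varphi$ is \emph{standard off $Z$} if there is a standard autoequivalence $\sigma=L\otimes g_*(-)[k]$ with $g(Z)=Z$ and $\varphi(E)|_U\simeq\sigma(E)|_U$ for all $E$. Such autoequivalences preserve $\D_Z$ and form a group, which contains the group in (ii).

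\begin{proposition}\label{cases}
In case \textup{(i)}, either $\varphi$ is standard off $Z$ or \textup{(iii)} holds.
\end{proposition}

\begin{proof}
Suppose $S$ has a relatively minimal elliptic fibration. Some power $\omega_S^n$ is the pullback of a line bundle of non-zero degree on the base. So $Z$ is the union of the reducible fibres, and $E$ is supported on finitely many fibres if and only if $E\otimes\omega_S^n\simeq E$. As $\varphi$ commutes with the Serre functor, (iii) holds.

Otherwise, by \cite[Theorem 1.1 and Remark 4.3]{Ue}, we have $\varphi(\cO_x)\simeq\cO_{g(x)}[k]$ for general $x$, where $g$ is a $K$-equivalence of $S$, hence an automorphism. We may assume $g=\mathrm{id}$ and $k=0$. Let $U'$ be the open set of points $x$ for which $\varphi(\cO_x)$ has finite support. Over $U'\times S$ the kernel $\mathcal P$ is a line bundle on the diagonal \cite[Lemma 4.5 and proof of Corollary 5.23]{Huy}. For $x\in Z'=S\setminus U'$, the support of $E=\varphi(\cO_x)$ is a connected curve in $Z'$ passing through $x$. It suffices to show that each of its components $C$ is a $(-2)$-curve.

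The sheaves $Q_i=Q_C(E^i)$ are invariant under $\otimes\omega_S$. Hence $K_S\cdot C=0$ and $\ext^1(Q_i,Q_i)=2\hom(Q_i,Q_i)+c_1(Q_i)^2$. These numbers add up to at most $2$, by \eqref{orbit} and \eqref{QC}. If $C^2\ge0$, exactly one $Q_i$ is therefore non-zero, and $C$ occurs in the divisor $\sum(-1)^i[E^i]$. But this divisor is the restriction to $\{x\}\times S$ of the Knudsen--Mumford divisor of $\mathcal P$ \cite{KM}. The latter is zero, since $\mathcal P$ is supported on $\Delta\cup(Z'\times Z')$, which has codimension two. So $C^2<0$, and we conclude by adjunction.
\end{proof}

\begin{proposition}\label{bir}
If $\varphi$ is standard off $Z$, the formula for $h_t$ in Theorem \ref{loc} holds with $\rho_0=\rho(g_*|\NS(S))$ and $\tau_0=k$.
\end{proposition}

\begin{proof}
Assume $k=0$. The number $|\sigma^nG|$ is the total dimension of the cohomology of nine divisors of the form $D_n=\sum_{j=0}^ng_*^jD_{n,j}$, with the $D_{n,j}$ in a fixed finite set. Choose $A$ ample such that $A\pm D$ and $K_S+A-D$ are effective for all $D$ in that set, and put $A_n=\sum_{j=0}^ng_*^jA$. Then $h^0(D_n)$ and $h^2(D_n)$ are at most $h^0(K_S+A_n)=\chi(K_S+A_n)$. Riemann--Roch gives
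\begin{equation}\label{standard}
|\sigma^nG|\lesssim n^2\max_{0\le j\le n}\|g_*^j\|.
\end{equation}
Lemma \ref{quot}, with $\D^b(S)/\D_Z\simeq\D^b(U)$, yields the upper bound.

Testing against $\cO_x$, $x\in U$, shows that $h_t\ge0$. If $\rho_0>1$, no power of $g$ fixes a non-zero isotropic class, so $Z$ is negative definite. Contracting $Z$, we find a smooth curve $D\subset U$ with $D^2>0$. The groups $\Ext^i(\cO_D,\varphi^nG)$ vanish for $i\ne1,2$. By comparing the Euler characteristics for the summands $\cO$ and $\cO(-1)$, their total dimension is at least $D\cdot g_*^n\cO(1)\gtrsim\rho_0^n$. This gives the lower bound.

Finally $\rho_0\le\rho(\varphi^H)$. Indeed, $\varphi$ and $\sigma$ agree on the numerical Grothendieck group modulo classes supported on $Z$, and $\sigma$ is quasi-unipotent on those classes.
\end{proof}

\begin{proposition}\label{ell}
In case \textup{(iii)}, $\varphi$ preserves $\D_Z$ and the category $\mathcal V$ of objects supported on finitely many irreducible fibres. Let $M$ be its action on the rank two lattice of numerical classes of $\mathcal V$. The formula for $h_t$ in Theorem \ref{loc} holds with $\rho_0=\rho(M)$ and some $\tau_0\in\matQ$.
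\end{proposition}

\begin{proof}
The Euler form vanishes on $\mathcal V$, so the indecomposable objects $\varphi^{\pm1}(\cO_C(a))$ lie in $\D_Z$. Thus $\varphi$ preserves $\D_Z$, and $\mathcal V$ by orthogonality.

Let $F_0$ be the reduction of an irreducible fibre. Let $E$ be $\cO_x$ with $x\in F_0$, or $L|_{F_0}$ with $L\in\Pic(S)$. Such objects split-generate $\mathcal V$. We claim that $\varphi^nE$ is a shifted semistable sheaf, counting zero-dimensional sheaves as semistable. The argument follows \cite{BM}. The normal bundle of $F_0$ is $\omega_S^{-1}|_{F_0}$, so either $\ext^1(E,E)=1$, or $\ext^1(E,E)=2$ and $E\otimes\omega_S\simeq E$. Each Harder--Narasimhan factor $A$ of a cohomology sheaf of $\varphi^nE$ has $\chi(A,A)=0$. Hence $\ext^1(A,A)\ge1$, and $\ext^1(A,A)\ge2$ in the second case. By \eqref{orbit} and Lemma \ref{mukai} there is only one factor, which proves the claim.

Every $\cO_{kF_0}$ is semistable with $\chi=0$. So a semistable sheaf in $\mathcal V$ with $\chi<0$ has no sections. Twisting a pure sheaf $F$ by $\cO(1)$ changes $\chi$ by $\mult F$, and $h^0$ by at most $\mult F$. Hence $|F|\lesssim|\chi(F)|+\mult F$ for semistable $F\in\mathcal V$, and $|\varphi^nE|\lesssim\|M^n\|$.

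Next we control the degrees. For $x\in U$, the object $\varphi^n(\cO_x)[-k_n]$ is a sheaf for some $k_n$, which is locally constant in $x$, hence constant. So the kernel of $\varphi^n[-k_n]$ is a $U$-flat sheaf over $U\times S$ \cite[Lemma 3.31]{Huy}. Its support misses $Z\times U$ and has fibres of dimension $\le1$ under both projections. Thus, for any sheaf $F$, the complex $\varphi^n(F)[-k_n]|_U$ lives in degrees $0$ and $1$. In particular $k_{n+1}-k_n\in\{k_1,k_1-1\}$. The parity of $k_n$ is determined by the signs of the multiplicity and Euler characteristic of $M^n[\cO_x]$. These signs are eventually periodic, since $M$ has real eigenvalues or finite order. So $k_{n+1}-k_n$ is eventually periodic, and $k_n=n\tau_0+O(1)$ with $\tau_0\in\matQ$.

It follows that $|\varphi^nN|_q$ has growth rate at most $\rho_0q^{\tau_0}$ for all $N\in\mathcal V$. Equality holds for $N=\cO_x\oplus\cO_{F_0}$, whose summands have independent classes. This proves the lower bound.

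The quotient of $\D^b(S)$ by $\D_Z\oplus\mathcal V$ is the derived category of the generic fibre, a smooth curve of genus one. There, for a line bundle $L$, the object $\varphi^nL$ is indecomposable. It is therefore a semistable sheaf placed in degree $-n\tau_0+O(1)$. Up to sign, its rank and degree are Euler pairings of $L$ with the images under $\varphi^{-n}$ of the classes of a point and a fibre. So they are $O(\|M^{-n}\|)=O(\|M^n\|)$. Bounding $h^0$ by semistability as above, we get $\delta_t(G,\varphi^nG)\lesssim\|M^n\|q^{n\tau_0}$ in the quotient. Lemma \ref{quot} gives the upper bound.
\end{proof}

Theorem \ref{loc} follows from these three propositions and Lemma \ref{yomdin}.

\begin{proof}[Proof of Corollary \ref{exact}]
Take $Z=C$, so $\rho_0=1$ and $\tau_0=0$. Let $E\in\D_C$ be spherical, with cohomology sheaves that are sums of sheaves $\cO_C(-j)$, $j\ge0$. Put $u=\sum q^{-i}$ and $v=\sum jq^{-i}$, where the sums run over the summands $\cO_C(-j)$ of all the $E^i$. Then $|E|_q$ is comparable to $u+v$.

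Tensoring by $L$ replaces $(u,v)$ by $(u,v-lu)$ and makes every $j$ positive. For $j>0$, the groups $\Ext^p(\cO_C,\cO_C(-j))$ have dimensions $0,j-1,j+1$. So \eqref{ss} degenerates for $(\cO_C,E\otimes L)$, and there are exact sequences
$$0\to(E\otimes L)^i\to(\varphi E)^i\to\Ext^{i+1}(\cO_C,E\otimes L)\otimes\cO_C\to0 .$$
By Lemma \ref{thick}, $\varphi E$ again has the form above. The twist replaces $(u,v)$ by $(v+q^{-1}(u+v),v)$. So $\varphi$ acts on $(u,v)$ by a positive matrix with characteristic polynomial
$$x^2-(1-l)(1+q^{-1})x+q^{-1}.$$
Its larger root is $\lambda(q)$. This root exceeds $1$, and the formula follows.
\end{proof}

\section{Almost rigid objects}\label{secrigid}

Fix integers $d=d_m\to\infty$ and a non-principal ultrafilter on the indices $m$. Limits and the symbol $o(\cdot)$ refer to this ultrafilter. Objects depend on $m$ unless they are said to be fixed, and we omit the index. We call $E$ \emph{almost rigid} if $\ext^1(E,E)=o(d^2)$. Throughout this section, $W=\sum w_CC$ is a fixed effective divisor whose components are $(-2)$-curves.

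\subsection{Almost generic linear maps}
Let $U,V,E$ be finite-dimensional vector spaces graded by a finite set. Write $U\otimes V$ for $\bigoplus U_i\otimes V_i$, and put $\Xi=\bigoplus\Hom(V_i,E_i)$. Consider linear maps of finite-dimensional spaces
$$\iota\colon P\to U\otimes V,\qquad\kappa\colon U\otimes E\to F,\qquad\alpha\colon P\to F.$$
For $\xi\in\Xi$ put $\Phi_\xi=\alpha+\kappa\circ(1\otimes\xi)\circ\iota$. For a graded subspace $U'\subset U$ put
$$F(U')=\kappa(U'\otimes E),\qquad P(U')=\iota^{-1}(U'\otimes V)\cap\alpha^{-1}(F(U')),$$
and let $h=\max_{U'}(\dim P(U')-\dim F(U'))$. The next lemma is a quantitative variant of Crawley-Boevey's formula for maps to a general representation of a quiver \cite{CB}, whose dimension count we adapt.

\begin{lemma}\label{generic}
Suppose that $\dim\ker\Phi_\xi=k$ on a non-empty locally closed subset of $\Xi$ of codimension $c$. Then
$$h\le k\le h+(1+(\dim U)^2)(\sqrt c+1).$$
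\end{lemma}

\begin{proof}
The map $\Phi_\xi$ sends $P(U')$ to $F(U')$, so $h\le k$.

Let $s\ge1$. Using the $s$-fold direct sums of our maps, define $P(U'')\subset P^s$ and $F(U'')\subset F^s$ for graded $U''\subset U^s$. We claim that
\begin{equation}\label{sfold}
\dim P(U'')-\dim F(U'')\le sh.
\end{equation}
Filter the $s$-fold sums by their first $j$ summands. Let $U'_j$, $P_j$, $F_j$ be the graded pieces of $U''$, $P(U'')$, $F(U'')$. Then $F(U'_j)\subset F_j$ and $P_j\subset\iota^{-1}(U'_j\otimes V)\cap\alpha^{-1}(F_j)$. Hence $\dim P_j-\dim F_j\le\dim P(U'_j)-\dim F(U'_j)\le h$, and summing gives \eqref{sfold}.

The variety $J=\{(\xi,p)\mid p\in(\ker\Phi_\xi)^s\}$ has dimension at least $\dim\Xi-c+sk$. For $p\in P^s$, let $U_p\subset U^s$ be the smallest graded subspace with $\iota p\in U_p\otimes V$. The map $\xi\mapsto(1\otimes\xi)\iota p$ sends $\Xi$ onto $U_p\otimes E$. So the fibre of $J$ over $p$ is empty unless $p\in P(U_p)$, and then it has codimension $\dim F(U_p)$ in $\Xi$. The $U_p$ vary in finitely many varieties of dimension at most $(s\dim U)^2$. By \eqref{sfold},
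$$\dim J\le\dim\Xi+(s\dim U)^2+sh.$$
Thus $k\le h+c/s+s(\dim U)^2$. Take $s=\lfloor\sqrt c\rfloor+1$.
\end{proof}

In particular $k=h+o(d)$ when $\dim U$ is bounded and $c=o(d^2)$.

\subsection{Sheaves}
\begin{definition}\label{integral}
Let $\beta\in\matR^N$. Let $E$ have cohomology in a fixed range of degrees, with $|E|=O(d)$. We call $E$ \emph{$\beta$-integral} if for each $a$ there is a constant $\gamma$ with the following property. For every $D$ and every sequence $R$ of objects with cohomology in degrees $[-a,a]$ and $|R|\le D$,
$$\lim\frac{\hom(R,E)}d=\sum_jn_j\beta_j\qquad\text{for some integers }|n_j|\le\gamma D.$$
\end{definition}

The same then holds, with a larger $\gamma$, for $\lim\rk\Hom(g,E)/d$, where $g$ is a morphism between two such sequences. Indeed, by the long exact sequence, this rank is an alternating sum of boundedly many numbers $\ext^i(R,E)$, with $i$ bounded and $R$ the source, target or cone of $g$.

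\begin{lemma}\label{step}
Let $\Sigma$ be a fixed spherical object. Let $E'\to E\to V\otimes\Sigma$ be a triangle with $\Hom(E',\Sigma)=0$, $\dim V=O(d)$ and $E$ almost rigid. Then $E'$ is almost rigid. If $E'$ is $\beta$-integral, then $E$ is $(\beta,\lim\dim V/d)$-integral.
\end{lemma}

\begin{proof}
By Serre duality, Lemma \ref{mukai} applies. So $E'$ is almost rigid, and the orbit of the connecting map $\xi\in\Hom(V,\Ext^1(\Sigma,E'))$ has codimension $o(d^2)$. Let $k(R)$ be the dimension of the kernel of the induced map $\Hom(R,\Sigma)\otimes V\to\Ext^1(R,E')$. It is constant along the orbit, and
$$\hom(R,E)=\hom(R,E')-\hom(R[1],\Sigma)\dim V+k(R[1])+k(R).$$
Apply Lemma \ref{generic} with $U=\Hom(R,\Sigma)$, $\iota=\mathrm{id}$, $\alpha=0$ and $\kappa$ the composition. For some $U'\subset U$ we obtain
$$k(R)=\dim U'\dim V-\rk\Hom(g,E'[1])+o(d),$$
where $g\colon R\to U'^\vee\otimes\Sigma$ is the canonical map. Since $\dim U\lesssim|R|$, the lemma follows.
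\end{proof}

We now take a sheaf apart in boundedly many such steps, in the manner of the crystal operators on modules over preprojective algebras \cite{KS}.

\begin{proposition}\label{sheaves}
Let $F$ be an almost rigid pure $\cO_W$-module with $|F|=O(d)$, such that $H^0(F(-c))=0$ for a fixed $c$. Then $F$ is $\beta$-integral for some $\beta\in\matR^N$ with $N=2\sum w_C$.
\end{proposition}

\begin{proof}
Pick a component $C$ of $W$, put $w=w_C$, and consider
$$0\to F'\to F\to Q\to0,\qquad Q=Q_C(F).$$
The sheaf $F'$ satisfies the hypotheses for $W_C$, by Lemma \ref{mukai}. By induction, it suffices to pass from $F$ to $F'$ in $2w$ steps as in Lemma \ref{step}.

Let $Q_j\subset Q$ be the subsheaf killed by the ideal of $jC$. By \eqref{sandwich}, $Q_1$ is a sum of sheaves $\cO_C(a)$ with $a\le b$, for a fixed $b$. The same holds for each $Q_j/Q_{j-1}$, which embeds in $Q_1((j-1)C)$. Put $\Sigma_j=\cO_C(b)$ for $j$ even and $\Sigma_j=\cO_C(b+1)[-1]$ for $j$ odd. The morphisms between $\Sigma_0$ and $\Sigma_1$ are concentrated in degree $1$. Their extension closure $\mathcal A$ is therefore the heart of a bounded t-structure on the category they generate, with these two as its simple objects (see \cite{KY}). The exact sequences
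$$0\to\cO_C(a)\to\cO_C(b)^{b-a+1}\to\cO_C(b+1)^{b-a}\to0$$
show that $Q\in\mathcal A$. They also give a filtration $Q=L_0\supset\dots\supset L_{2w}=0$ in $\mathcal A$, with $L_j/L_{j+1}$ a sum of copies of $\Sigma_j$.

Define in $\mathcal A$
$$K_0=Q,\qquad V_j=\Hom(K_j,\Sigma_j)^\vee,\qquad K_{j+1}=\ker(K_j\twoheadrightarrow V_j\otimes\Sigma_j).$$
By induction $K_j\subset L_j$, so $K_{2w}=0$. As $\Sigma_j$ is rigid, $\Hom(K_{j+1},\Sigma_j)=0$. Starting from $E_0=F$, the octahedral axiom gives triangles
$$F'\to E_j\to K_j,\qquad E_{j+1}\to E_j\to V_j\otimes\Sigma_j,$$
with $E_{2w}=F'$. We have $\Ext^i(F',\Sigma_j)=0$ for $i\le0$. Hence $\Hom(E_{j+1},\Sigma_j)=0$ and $\dim V_j=\hom(E_j,\Sigma_j)$. Inductively, $|E_j|$ and $\dim V_j$ are $O(d)$, as required.
\end{proof}

The hypothesis $H^0(F(-c))=0$ will be arranged by the following lemma.

\begin{lemma}\label{gap}
Let $F$ be an almost rigid pure $\cO_W$-module with $|F|=O(d)$. There are a fixed integer $c$ and a fixed additive subfunctor $T$ of the identity on pure $\cO_W$-modules such that $\mult T(F)=o(d)$ and, for every pure $\cO_W$-module $A$:
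\begin{itemize}
\item $T(A)(c)$ is globally generated;
\item $A/T(A)$ is pure and $H^0((A/T(A))(-c))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
A $(-2)$-curve $C$ contracts to an $A_1$-singularity, so its formal neighbourhood is that of the zero section of $T^*\matP^1$. Thus $Q=Q_C(F)$ corresponds to a bundle $B=\bigoplus\cO_{\matP^1}(a)^{n_a}$ with a map $\theta\colon B\to B(-2)$ such that $\theta^w=0$, where $w=w_C$. The exact sequence
$$\Hom(B,B)\xrightarrow{[\theta,-]}\Hom(B,B(-2))\to\Ext^1(Q,Q)$$
and \eqref{QC} show that the cone $\{\theta^w=0\}$ has codimension $o(d^2)$.

We claim that $\lim n_a/d>0$ for at most $2w$ values of $a$. Otherwise there are $a_0<\dots<a_w$, with successive differences at least $2$, such that $s=\min n_{a_j}$ satisfies $\lim s/d>0$. Choose a summand $\cO(a_j)^s$ of $B$ for each $j$, and non-zero sections of the bundles $\cO(a_j-a_{j-1}-2)$. These define a linear subspace of maps $\theta$, parametrised by $s\times s$ matrices $t_1,\dots,t_w$. On it, $\theta^w=0$ means $t_w\cdots t_1=0$. This forces some $t_j$ to have corank at least $s/w$, a condition of codimension at least $(s/w)^2$. Every component of the cone meets the subspace at $0$, so it also has codimension at least $(s/w)^2$. This contradiction proves the claim.

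Fix $b$ larger than all these values of $a$, for all $C$. By \eqref{sandwich}, $\sum_{a\ge0}(a+1)n_a=h^0(Q)=O(d)$. Splitting the sum at an arbitrarily large fixed value of $a$ gives $\sum_{a>b}n_a=o(d)$.

For any $A$, the summands of degree $>b$ in the bundle attached to $Q_C(A)$ form a $\theta$-stable subbundle. It defines a subsheaf $Q_C^+(A)$ which is an iterated extension of sheaves $\cO_C(a)$ with $a>b$. The quotient is an iterated extension of sheaves $\cO_C(a)$ with $a\le b$. Put
$$T(A)=\ker\Big(A\to\bigoplus_CQ_C(A)/Q_C^+(A)\Big).$$
By \eqref{sandwich}, $T(A)$ contains $\bigoplus Q_C^+(A)(-W_C)$ with finite cokernel. So $\mult T(F)=o(d)$, and $T(A)$ is $c$-regular for $c$ large in terms of $b$ and $W$. The assertions on $A/T(A)$ follow from the definition.
\end{proof}

\subsection{Complexes}
\begin{proposition}\label{complexes}
Fix $R\in\D^b(S)$ and $c\in\matZ$. Let $Y$ be almost rigid. Suppose that $Y^i$ is pure and $H^0(Y^i(-c))=0$ whenever $D_i:=|R^i|+|R^{i+1}|+|R^{i+2}|$ is non-zero. Then
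$$\hom(R,Y)=\sum_i\sum_{j=1}^J\pm\rk\Hom(g_{ij},Y^i)+o(d).$$
Here $J$ is an absolute constant, and the $g_{ij}$ are morphisms, depending on $m$, between objects $N$ with cohomology in degrees $[0,2]$ and $|N|\lesssim D_i$. The implied constant is independent of $R$.
\end{proposition}

\begin{proof}
By \eqref{ss},
$$\hom(R,Y)=\sum_{i,p}\ext^p(R^{i+p},Y^i)-\rk d_2^{0,0}-\rk d_2^{0,-1}.$$
Each $\ext^p(R^{i+p},Y^i)$ has the required form, with $g$ the identity of $R^{i+p}[-p]$. It suffices to treat $\dim\ker d_2^{0,0}$, since the other differential is obtained by shifting $R$. This dimension is constant along the orbit of $e_Y$, which has codimension $o(d^2)$ by \eqref{orbit}.

Put $A'=\cO(c+1)[-1]$ and $A=A'\otimes\omega_S$. For $R^i\neq0$, set
\begin{gather*}
U_i=\Ext^2(R^i,A)=\Hom(A',R^i)^\vee,\\
V_i=\Ext^2(Y^i,A)^\vee=\Hom(A',Y^i),\qquad E_i=\Hom(A,Y^{i-1}).
\end{gather*}
We claim that the composition map $V_i^\vee\otimes E_i\to\Ext^2(Y^i,Y^{i-1})$ is onto. By Serre duality, we must show that a map $f\colon Y^{i-1}\otimes\omega_S^{-1}\to Y^i$ vanishes if it induces zero on $H^1$ after twisting by $\cO(-c-1)$. For a general hyperplane section $H$, the connecting map $H^0(Y^i(-c)|_H)\to H^1(Y^i(-c-1))$ is injective. So $f|_H=0$, and $f=0$ by purity.

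We may thus apply Lemma \ref{generic} with
$$P=\bigoplus\Hom(R^i,Y^i),\qquad F=\bigoplus\Ext^2(R^i,Y^{i-1}).$$
We take $\iota(f_i)=\Hom(A',f_i)\in U_i\otimes V_i$ and $\alpha(f_i)=(f_{i-1}e_R^i)$, and let $\kappa$ be minus the composition. If $\xi$ lifts $e_Y$, then $\Phi_\xi=d_2^{0,0}$. So, for some $U'$,
$$\dim\ker d_2^{0,0}=\dim P(U')-\dim F(U')+o(d).$$

Let $g_i\colon R^i[-2]\to U_i'^\vee\otimes A$ be the canonical map. Then $F(U')$ is the direct sum of the images of the maps $\Hom(g_i,Y^{i-1})$. Moreover, $(f_i)$ lies in $P(U')$ if and only if each $f_i$ kills both of the maps
$$U_i'^\perp\otimes A'\to R^i,\qquad \Cone(g_{i+1})[-1]\to R^{i+1}[-2]\xrightarrow{e_R^{i+1}}R^i .$$
So $P(U')$ is a direct sum of kernels of maps $\Hom(g,Y^i)$. The bounds follow from $\dim U_i\lesssim|R^i|$.
\end{proof}

\section{Algebraicity of the categorical entropy}\label{secalg}

We now prove Theorem \ref{main}. Let $W$ be the fundamental cycle of $Z$ and put $X_k=\varphi^kX$. By Lemma \ref{thick}, the cohomology sheaves $X_k^l$ are pure $\cO_W$-modules. Hypercohomology on a curve has a two-step filtration, and the equation of $W$ acts by zero on the graded pieces. Hence, for any line bundle $L$,
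\begin{equation}\label{factor}
\text{every morphism }L\to X_k[l]\text{ factors through }L\otimes\cO_{2W}.
\end{equation}

Fix $q>0$, write $\lambda=\lambda(q)$, and assume
\begin{equation}\label{nonext}
\lambda>\max(q^{\tau^-},q^{\tau^+}).
\end{equation}
Let $v_k$ be the sum of $q^{-l}$ over the degrees $l$ with $X_k^l\ne0$. By \eqref{degrees}, $v_k\lesssim\theta^k$ for some $\theta<\lambda$ and all $k\ge0$. We first build an approximate eigenvector, as in Patterson's construction of conformal measures.

\begin{lemma}\label{weights}
For every $\varepsilon>0$ there are weights $p_k\ge0$, supported on finitely many $k\ge1$, such that $\sum p_k|X_k|_q=1$ and
$$\sum_k|p_{k-1}-\lambda p_k|\,|X_k|_q\le\varepsilon,\qquad\sum_{k,k'}p_kp_{k'}v_kv_{k'}\hom^*(X_k,X_{k'})\le\varepsilon .$$
\end{lemma}

\begin{proof}
Put $b_k=\lambda^{-k}|X_k|_q$, so $\limsup b_k^{1/k}=1$. Let $1<s<\lambda/\theta$. Take a large $j$ with $b_j\ge s^{-j/4}$, and let $n\ge0$ maximise $b_ns^{-|n-j|/2}$. Then $n\to\infty$ with $j$, and
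$$b_n\ge s^{-n/4},\qquad b_k\le b_ns^{|k-n|/2}\quad(k\ge0).$$
For an integer $K$, put $p_k=\lambda^{-k}s^{-|k-n|}/B$ if $|k-n|\le K$, and $p_k=0$ otherwise, where $B\ge b_n$ is the normalising constant. The first sum is at most $\lambda(s-1+2s^{(1-K)/2})$. Choose $s$, then $K$, to make this at most $\varepsilon$. The number $\hom^*(X_k,X_{k'})$ depends only on $k-k'$. So the second sum is $O((\theta/\lambda)^{2n}b_n^{-2})$, which tends to $0$ as $n\to\infty$.
\end{proof}

Take such weights for $\varepsilon=1/m$, and define along the ultrafilter
$$\mu(R)=\lim\sum_kp_k\hom_q(R,X_k).$$
Then $\mu(\varphi^{-1}R)=\lambda\mu(R)$. By \eqref{factor}, the object $R_0=G\otimes\cO_{2W}\in\D_Z$ has $\mu(R_0)\ge\mu(G)=1$.

\begin{proposition}\label{values}
There are real numbers $\beta_1,\dots,\beta_N$, with $N\le24r$, such that for every $R\in\D^b(S)$,
$$\mu(R)=\sum_{i,j}n_{ij}q^i\beta_j\qquad\text{with }n_{ij}\in\matZ,\quad|n_{ij}|\lesssim|R^i|+|R^{i+1}|+|R^{i+2}|.$$
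\end{proposition}

\begin{proof}
\emph{Step 1: an almost rigid object.} Choose $d=d_m\ge m$ so large that $dp_kq^{-j}\ge m$ whenever $p_k\ne0$ and $X_k[j]$ has a non-zero cohomology sheaf in degrees $[-m,m]$. Put $\nu(k,j)=\lceil dp_kq^{-j}\rceil$. For a family of sheaves $F=(F_k^l)$, write
$$F\langle i\rangle=\bigoplus_{k,l}(F_k^l)^{\oplus\nu(k,l-i)}.$$
We only use families with $F_k^l=0$ whenever $X_k^l=X_k^{l+1}=0$. For fixed $i$, all multiplicities in $F\langle i\rangle$ are then $(1+o(1))q^i$ times those in $F\langle0\rangle$, uniformly.

Fix $a\ge1$. Let $Y=\bigoplus X_k[j]^{\oplus\nu(k,j)}$, where the sum runs over the pairs for which $X_k[j]$ has a non-zero cohomology sheaf in degrees $[-a,a]$. The total multiplicity of the shifts of $X_k$ is $O(dp_kv_k)$. So $Y$ is almost rigid, by Lemma \ref{weights}. We have $|Y^i|=O(d)$ for each fixed $i$, and $Y^i=X\langle i\rangle$ for $|i|\le a$. If $R$ has cohomology in degrees $[-a+2,a-1]$, then $\hom(R,Y)/d\to\mu(R)$.

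\emph{Step 2: bounding the slopes.} Apply Lemma \ref{gap} to $X\langle0\rangle$, which does not depend on $a$, and put $T_k^l=T(X_k^l)$. The fibres of a pure sheaf have dimension at most its multiplicity, as one sees by cutting with a hyperplane. Since its support is a curve, the globally generated sheaf $T_k^l(c)$ is generated by $\mult T_k^l+1$ general sections. These sections lift to the hypercohomology of $X_k(c)$. By \eqref{factor} we obtain maps
$$P_k^l[-l]\to X_k,\qquad P_k^l=\cO_{2W}(-c)^{\oplus2\mult T_k^l},$$
with image $T_k^l$ on cohomology. Let $F_k^l$ be the $l$-th cohomology sheaf of the cone of $P_k^l[-l]\oplus P_k^{l+1}[-l-1]\to X_k$. There is an exact sequence
$$0\to X_k^l/T_k^l\to F_k^l\to\ker(P_k^{l+1}\to T_k^{l+1})\to0 .$$
So $F_k^l$ is a pure $\cO_{3W}$-module, and $H^0(F_k^l(-c'))=0$ for a fixed $c'$.

Let $\widetilde Y$ be the cone of the induced map $P=\bigoplus_{|i|\le a}P\langle i\rangle[-i]\to Y$. Then $\widetilde Y^i=F\langle i\rangle$ for $-a\le i<a$. Lemma \ref{gap} gives $|P|=o(d)$. Therefore $\hom(R,\widetilde Y)=\hom(R,Y)+o(d)$ for every fixed $R$, and in particular $|\widetilde Y^i|=O(d)$. Moreover
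$$\ext^1(\widetilde Y,\widetilde Y)\le\ext^1(Y,Y)+\hom(P,Y)+\ext^2(Y,P)+\ext^1(P,P)=o(d^2),$$
because the two middle terms involve only a fixed finite set of the $Y^i$.

\emph{Step 3: conclusion.} By \eqref{orbit}, the sheaf $F\langle0\rangle$ is almost rigid. It does not depend on $a$. By Proposition \ref{sheaves} for $3W$ and by \eqref{wbound}, it is $\beta$-integral with $N=6\sum w_C\le24r$. Given $R$, take $a$ large and apply Proposition \ref{complexes} to $\widetilde Y$. This gives
$$\mu(R)=\sum_{i,j}\pm q^i\lim\frac{\rk\Hom(g_{ij},F\langle0\rangle)}d ,$$
and we conclude by the observation following Definition \ref{integral}.
\end{proof}

It remains to pass from a finitely generated group of values to an algebraic equation. The same device is used for dynamical degrees in \cite{DF}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{nonext} holds and that $q$ is either $1$ or transcendental. The ring $\Lambda=\matZ[q^{\pm1}]$ is noetherian and integrally closed. By Proposition \ref{values}, for every $k\in\matZ$,
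\begin{equation}\label{relation}
\lambda^k\mu(R_0)=\mu(\varphi^{-k}R_0)=\sum_{j=1}^Nf_{kj}(q)\beta_j ,
\end{equation}
where the $f_{kj}$ are integer Laurent polynomials. Since $\varphi^{-k}R_0$ is supported on a curve, they satisfy $|f_{kj}(z)|\lesssim|\varphi^{-k}R_0|_{1/|z|}$ for each fixed $z\in\matC^*$. By \eqref{relation}, $\Lambda[\lambda^{\pm1}]$ is a finite $\Lambda$-module of rank at most $N$. So $\lambda$ and $\lambda^{-1}$ are integral over $\Lambda$, of degree at most $N$.

(1) Let $q$ be transcendental and satisfy \eqref{nonext}, and let $P_q(q,x)\in\Lambda[x]$ be the minimal polynomial of $\lambda$. We show that only finitely many two-variable polynomials $P_q$ occur as $q$ varies. Let $z\in\matC$ be transcendental and let $x$ be a root of $P_q(z,\cdot)$. There is an embedding of $\matQ(q,\lambda,\beta_1,\dots,\beta_N)$ into $\matC$ with $q\mapsto z$ and $\lambda\mapsto x$. Apply it to \eqref{relation} and let $k\to+\infty$. We obtain
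$$\log|x|\le h_{-\log|z|}(\varphi^{-1})\le h_0(\varphi)+\gamma\,\big|\log|z|\big|,$$
with $\gamma$ depending only on $\varphi$. So each coefficient of $P_q$ is an integer Laurent polynomial bounded by $(2e^{h_0(\varphi)})^N\max(|z|,|z|^{-1})^{\gamma N}$ on a dense subset of $\matC^*$. By Cauchy's estimates there are finitely many such Laurent polynomials.

Let $P$ be the product of the finitely many $P_q$ and of a monic polynomial over $\matZ[q^{\pm1}]$ vanishing identically on $x=\rho_0q^{\tau_0}$. Let $t\in I(\varphi)$ with $q=e^t$ transcendental. By Theorem \ref{loc}, either $e^{h_t}=\rho_0q^{\tau_0}$, or $e^{h_t}=\lambda(q)$ and \eqref{nonext} holds. In both cases $P(e^t,e^{h_t})=0$. By continuity, this holds on all of $I(\varphi)$. A continuous branch of an algebraic curve is analytic outside a finite set, which gives the last assertion of (1).

(2) If $e^{h_0}=\rho_0$, take the action of $g_*$ on $\NS(S)$ modulo torsion, or the matrix of Proposition \ref{ell}. Each has the same spectral radius as its inverse. Otherwise $e^{h_0}=\lambda(1)>1$, so \eqref{nonext} holds for $q=1$, and $\lambda$ is an algebraic unit of degree at most $24r$. Applying a field embedding to \eqref{relation} and letting $k\to\pm\infty$ shows that every conjugate $x$ of $\lambda$ satisfies $\lambda^{-1}\le|x|\le\lambda$. Take the companion matrix of its minimal polynomial. In either case, add an identity block to reach the size $24r$.
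\end{proof}

\begin{proof}[Proof of Corollary \ref{gapcor}]
There are finitely many monic integer polynomials of degree $24r$ with all roots in a given disc, which gives discreteness. By \cite{Dim}, a non-zero algebraic integer of degree $n$ that is not a root of unity has a conjugate of modulus at least $2^{1/(4n)}$. This gives the lower bound.

For optimality, let $g$ be a translation of order $k$ on an abelian surface. Blow up an orbit, and then an orbit of points on the exceptional curves. The resulting surface has $r\le2k+4$, and $g$ permutes cyclically $k$ disjoint $(-2)$-curves on it. Let $C$ be one of them and put $\varphi=g_*\circ T_{\cO_C}\circ(-\otimes\cO(C))$. On $\D_C$, the functor $\varphi^k$ acts as $T_{\cO_C}\circ(-\otimes\cO(C))$. Theorem \ref{loc} and Corollary \ref{exact} give $h_0(\varphi)=\frac1k\log(3+2\sqrt2)$.
\end{proof}

\section{An indefinite configuration}\label{secex}

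We prove Theorem \ref{nonunit} with a generating series of the kind used in \cite{Fan}.

A general quadratic base change of a general rational elliptic surface is an elliptic K3 surface with irreducible fibres, a nodal fibre and two disjoint sections. Let $g$ be the translation taking the first section $C$ to the second. The height pairing \cite{Shioda} shows that the $(-2)$-curves $C_n=g^n(C)$ satisfy $C\cdot C_n=2n^2-2$. The node of a fibre is fixed by $g$ and lies on no section. Let $S$ be the blow-up at that point. Then $K_S\not\equiv0$, and both $g$ and the $C_n$ lift to $S$. Put
$$T=T_{\cO_C},\qquad\varphi=T^2\circ g_*,\qquad f(z)=2\sum_{n\ge1}(2n^2-2)z^n=\frac{4z^2(3-z)}{(1-z)^3}.$$
The unique $\lambda>1$ with $f(1/\lambda)=1$ is the largest root of $x^3-3x^2-9x+3$.

\begin{proof}[Proof of Theorem \ref{nonunit}]
The functor $T^2$ acts trivially on cohomology and $g$ preserves a fibration, so $\rho(\varphi^H)=1$. The cubic is irreducible by Eisenstein's criterion, so $\lambda$ is not a unit. The spectral radius of an element of $\GL_N(\matZ)$ is a unit, since its square is the product of two eigenvalues. It remains to show that $h_0(\varphi)=\log\lambda$.

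Let $x_n$ be the total length of the cohomology sheaves of $\varphi^n\cO_C$ at the generic point of $C$. For $n\ge1$, the cohomology sheaves of $E=g_*\varphi^{n-1}\cO_C$ are pure by Lemma \ref{thick}, with total cycle $\sum_{j=1}^nx_{n-j}C_j$. So the spectral sequence \eqref{ss} for $V=\Ext^*(\cO_C,E)$ is concentrated in the column $p=1$. Hence $\dim V=\sum_j(2j^2-2)x_{n-j}$, and the generator $\xi$ of $\Ext^2(\cO_C,\cO_C)$ acts on $V$ by zero.

The map $TE\to V\otimes\cO_C[1]$ is an isomorphism at the generic point of $C$. Composing it with an element of $\Ext^*(\cO_C,TE)$ gives a class $v\otimes1+v'\otimes\xi$ with $v+v'\xi=0$, so $v=0$. Every element of $\Ext^*(\cO_C,TE)$ therefore vanishes at the generic point of $C$. As $\hom^*(\cO_C,TE)=\dim V$, the second twist adds length $\dim V$ again. Thus $x_n=2\dim V$, that is, $\sum x_nz^n=1/(1-f(z))$. Since $x_n\le|\varphi^n\cO_C|$, we get $h_0(\varphi)\ge\log\lambda$.

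Conversely, put $y_n=\hom^*(\cO_{C_{-1}},\varphi^nG)$. The triangles defining the twists give, for any $R$,
$$\hom^*(R,\varphi^nG)\le\hom^*(R,g_*^nG)+2\sum_{j=0}^{n-1}\hom^*(R,\cO_{C_j})\,y_{n-1-j}.$$
By \eqref{standard}, the sequences $\hom^*(R,g_*^nG)$ and $\hom^*(R,\cO_{C_n})$ grow subexponentially. Taking $R=\cO_{C_{-1}}$ bounds $\sum y_nz^n$ coefficientwise by $A(z)/(1-f(z))$, where $A$ converges in the open unit disc. So $\limsup y_n^{1/n}\le\lambda$. Taking $R=G$ then gives $h_0(\varphi)\le\log\lambda$.
\end{proof}

\end{document}
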